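# Survival of Random Walks with Arbitrary Time-Dependent Jumping Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability $S(n)$ that a random walker avoids an absorbing boundary for $n$ steps when its jumping probabilities form an *arbitrary* sequence, bounded away from 0 and 1. We write $-\ln S=I+\Delta$, where $I$ is the least relative entropy needed to hold the mean path off the boundary. We find the asymptotically largest value of $\Delta$ at a given $I=o(n)$. It is attained by a drift that decays as $t^{-1/2}$, and for $\ln n\ll I\ll n$ it is $(1.47\ldots)I^{1/3}\ln^{2/3}(n/I)$. For each individual sequence we determine $\Delta$ up to a constant factor and an additive $O(\ln n)$. We apply these results to Hod's oscillating walk with any pattern of good and bad steps. Strong oscillations protect an unbiased walker when the pattern alternates, but harm it when the pattern has long memory.

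---

The survival of a random walker near an absorbing boundary is a basic problem of nonequilibrium physics, with uses ranging from reaction kinetics to ruin in economic models [1,2]. In many of these uses the walker is driven, and its jumping probabilities change from one step to the next.

One example is the evolutionary minority game [3]. An agent's score performs a random walk whose winning probability oscillates in time [4], and the agent's strategy is discarded when the score falls too low. With this motivation, Hod [5] solved the walk whose jumping probability alternates between two values. He found $S(n)\propto n^{-1/2}$ in the unbiased case, where strong oscillations favor survival, and $S(n)\propto n^{-3/2}e^{-Fn}$ in the biased case.

Other classes of drives have since been treated one at a time. Nakar and Hod considered longer periods [6]. Denisov, Sakhanenko and Wachtel showed that $S(n)=n^{-1/2+o(1)}$ whenever the accumulated drift is $o(\sqrt n)$ [7]. Mallein and Miłoś proved that independent random jumping probabilities give a larger exponent [8]. A boundary moving as $\sqrt t$ gives a continuously varying exponent [9–11]. Slowly varying environments [12] and smooth, strictly concave floors [13] give an exponential decay, with a correction of order $n^{1/3}$ in the exponent.

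The estimates we know that need no such structure are Gaussian. For Brownian motion, the inequality of Aurzada and Dereich [14,15] shows that $-\ln S$ exceeds the large-deviation cost $I$ by at most $O(\ln n+\sqrt{I\ln n})$.

In this Letter we treat all drives at once, without periodicity, smoothness or any statistical assumption. Our first result, Eq. (15), is an optimal bound on the excess over $I$. It replaces $\sqrt{I\ln n}$ by $I^{1/3}\ln^{2/3}(n/I)$, gives the best constant, and identifies a most lethal drive. Our second result, Eq. (22), gives the size of the excess for each individual drive. Both concern $\ln S$; we do not compute prefactors such as those of Ref. [5].

***The model.*** The walker starts at $x_0>0$. At time $t$ it moves right by $R$ with probability $p_t$, and otherwise moves left by 1. Let $N_t$ count the right steps, and put $f=1/(1+R)$ and $a=fx_0$. Then $S(n)$ is the probability that $N_t>ft-a$ for all $t\le n$.

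We assume only that $n\ge2$ and that $f$ and all $p_t$ lie in $[\delta,1-\delta]$. Constants denoted by $C$, or implied by $O(\cdot)$ and $\asymp$, may depend on $\delta$, $x_0$ and auxiliary choices that are held fixed. They do not depend on $n$ or on the sequence $p_t$.

Let $K(q\|p)=q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p}$, and define

$$
I=\min\Big\{\sum_{t=1}^nK(q_t\|p_t):\ M_t\equiv\sum_{s\le t}q_s\ge ft\ \text{ for all }t\le n\Big\},\qquad \Delta=-\ln S(n)-I. \tag{1}
$$

The problem is strictly convex. Its minimizer lies in $(0,1)^n$, since moving a boundary point toward the feasible point $q_t\equiv f$ lowers the sum at an infinite rate. Among feasible points, the minimizer is characterized by the Kuhn–Tucker conditions

$$
\lambda_t\equiv\ln\frac{q_t(1-p_t)}{p_t(1-q_t)}=\sum_{s=t}^n\mu_s,\qquad \mu_t\ge0,\qquad \mu_t(M_t-ft)=0. \tag{2}
$$

Thus the tilt $\lambda_t$ is nonincreasing, with $\lambda_{n+1}=0$.

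The tilt is also bounded. At the first time with $\mu_t>0$ we have $M_t=ft$, so $q_s\le f$ for some $s$ with $\lambda_s=\lambda_1$. Hence $\lambda_1\le2\ln(1/\delta)$, and all $q_t$ lie in $[\delta',1-\delta']$ with $\delta'=\delta^3/2$.

Write $\sigma_t^2=q_t(1-q_t)$ and $K_t=K(q_t\|p_t)$. Expansion in the bounded tilt gives $K_t\asymp\lambda_t^2$ and

$$
K_t=\tfrac12\lambda_t^2\sigma_t^2+O(\lambda_t^3),\qquad \lambda_t\sigma_t=\sqrt{2K_t}+O(K_t). \tag{3}
$$

Let $P$ and $Q$ be the path laws with jumping probabilities $p_t$ and $q_t$, and put $Y_t=N_t-M_t$. Summation by parts yields the standard change of measure (see, e.g., [12,13])

$$
\ln(Q/P)=I+\sum_t\mu_tY_t. \tag{4}
$$

A surviving path has $Y_t>-a$, and hence $Y_t\ge|Y_t|-2a$, wherever $\mu_t>0$. Therefore

$$
e^{-\Delta}\le C\,E_Q\exp\Big(-\sum_t\mu_t|Y_t|\Big). \tag{5}
$$

In particular $\Delta\ge-C$.

***A trial walker.*** To bound $\Delta$ from above we construct a walker that never dies and compute its relative entropy, in the spirit of Donsker and Varadhan [16].

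A *profile* is a probability density $\rho=\chi^4$, where $\chi\ge0$ is $C^2$ on the real line and vanishes outside an interval $[0,B]$. Let $Z$ have this density, with mean $\bar z$. Choose *widths* $h_0,\dots,h_n$ satisfying

$$
h_t\ge h_*,\qquad |h_t^2-h_{t-1}^2|\le1,
$$

where $h_*\ge\max(1,2B/\delta')$ is a large constant depending on the profile and on $\delta$. The increments $\dot h_t=h_t-h_{t-1}$ obey $|\dot h_t|\le1/h_{t-1}$. Set

$$
\tilde N_t=\min\{t,\ \lceil M_t+h_tZ\rceil\}. \tag{6}
$$

This sequence starts at 0 and has increments 0 or 1, because $0<q_t+\dot h_tZ<1$. It satisfies $M_t\le\tilde N_t\le M_t+h_tZ+1$.

Let $\hat P$ be the Markov chain that steps right from $k$ at time $t$ with probability

$$
\hat q_t(k)=\mathrm{Prob}(\tilde N_t=k+1\mid\tilde N_{t-1}=k).
$$

By induction it has the same one-time distributions as $\tilde N$, so it survives with certainty. Jensen's inequality gives $-\ln S\le E_{\hat P}\ln(\hat P/P)$. By Eq. (4),

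$$
\Delta\le\sum_t\mu_t(\bar zh_t+1)+\sum_tE\,K\big(\hat q_t(\tilde N_{t-1})\,\|\,q_t\big). \tag{7}
$$

For $t\ge2Bh_0/\delta'$ we have $M_t+Bh_t\le t$, and the minimum in Eq. (6) can be dropped. The earlier steps contribute $O(h_0)$ to the last sum, since $K(\cdot\|q_t)\le\ln(1/\delta')$.

Consider a later step, and abbreviate $h=h_{t-1}$, $\dot h=\dot h_t$ and $q=q_t$. The event $\tilde N_{t-1}=k$ means that $Z$ lies in the cell $(z_k-1/h,z_k]$, where $z_k=(k-M_{t-1})/h$. The next step is to the right exactly when $Z$ lies in the upper fraction

$$
r=\frac{h(q+\dot hz_k)}{h+\dot h}=q+\dot hz_k+O(h^{-2})
$$

of this cell.

Call the cell good if $e_k=1/[h\chi(z_k)]$ is below a small fixed constant. On a good cell $\chi\asymp\chi(z_k)$. Moreover $\rho''=O(\chi^2)$, so for $0\le y\le1$,

$$
\rho(z_k-y/h)=\rho(z_k)\,[1-y\omega_k+O(e_k^2)],\qquad \omega_k=\frac{\rho'(z_k)}{h\rho(z_k)}=O(e_k).
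$$

Dividing the integral over $[0,r]$ by the integral over $[0,1]$ gives

$$
\hat q_t(k)=r+\tfrac12r(1-r)\omega_k+O(e_k^2).
$$

Now $1/h=O(e_k)$ and $(\rho'/\rho)'=O(\chi^{-2})$. Hence, for every $z$ in the cell,

$$
\hat q_t(k)-q_t=\beta_t(z)+O(e_k^2),\qquad \beta_t(z)\equiv\dot h_tz+\frac{\sigma_t^2}{2h_{t-1}}\frac{\rho'(z)}{\rho(z)}=O(e_k). \tag{8}
$$

It follows that $K(\hat q_t(k)\|q_t)=\beta_t(z)^2/(2\sigma_t^2)+O(e_k^3)$.

A good cell has probability $O(\chi(z_k)^4/h)$, so its error term contributes $O(h^{-4})$. There are $O(h)$ such cells. On the remaining cells $\chi=O(1/h)$, so their total probability is $O(h^{-4})$. We have proved

$$
\Delta\le Ch_0+\sum_{t=1}^n\Big[\bar z\mu_th_t+\frac1{2\sigma_t^2}\int\beta_t^2\rho\,dz+\frac C{h_{t-1}^3}\Big]. \tag{9}
$$

Fixing any one profile gives the simpler form

$$
\Delta\le C\Big[h_0+\sum_{t=1}^n\big(\mu_th_t+h_{t-1}^{-2}\big)\Big]. \tag{10}
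$$

***A universal bound.*** Let $\theta(c)$ be the lowest eigenvalue of $-\frac12\partial_y^2+\frac18y^2-\frac14$ on $y>c$, with a Dirichlet condition at $c$. Equivalently, it is the smallest root of $D_{2\theta}(c)=0$, where $D_\nu$ is the parabolic cylinder function. It is the survival exponent of Brownian motion above the boundary $c\sqrt t$ [9,10], and $\theta(0)=\frac12$.

Shifting $y$ by $c$ gives

$$
\Psi(c)\equiv\theta(c)-\frac{c^2}8=\inf_\psi\mathcal F_c[\psi],\qquad
\mathcal F_c[\psi]=\int_0^\infty\Big[\frac12\Big(\psi'+\frac y2\psi\Big)^2+\frac c4y\psi^2\Big]dy, \tag{11}
$$

where $\psi(0)=0$ and $\int\psi^2=1$. The function $\Psi$ is continuous and nondecreasing.

We use trial functions $\psi(y)=\kappa^{-1/2}\phi(y/\kappa)$, where $\phi=\chi^2$ is the square root of a profile. Any ground state is approximated in energy by such functions: multiply it by the square of a smooth cutoff and normalize. Fix $\epsilon>0$.

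For large $c$ take $\kappa=(4/c)^{1/3}$, so that

$$
\mathcal F_c[\psi]=\kappa^{-2}\int\big(\tfrac12\phi'^2+z\phi^2\big)dz-\frac14+\frac{\kappa^2}8\int z^2\phi^2dz. \tag{12}
$$

The infimum of the first integral is $\alpha=2^{-1/3}\zeta$, where $-\zeta=-2.338\ldots$ is the first zero of the Airy function. Thus $\Psi(c)\sim\alpha(c/4)^{2/3}$. Moreover, a single profile gives $\mathcal F_c\le(1+\epsilon)\Psi(c)$ for all $c$ above some $c_0\ge4$.

For $0\le c\le c_0$ take $\kappa=1$. By compactness, finitely many profiles achieve the same inequality. The constants in Eq. (9) can therefore be chosen independently of $c$.

Now let the drive be arbitrary, and define

$$
\ell=\ln\Big(e+\frac n{1+I}\Big),\qquad c=\sqrt{8I/\ell}.
$$

With the profile and the $\kappa$ belonging to this $c$, choose

$$
h_t=\kappa\sqrt{w+v_t},\qquad w=h_*^2(1+I),\qquad v_t=\sum_{s\le t}\sigma_s^2.
$$

These widths are admissible, because $1\le\kappa^{-3}\le\sqrt{1+I}$. The numbers $\ell_t=\ln(h_t^2/h_{t-1}^2)$ have sum at most $\ell$. We estimate the three sums in Eq. (9) in turn.

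For the first, note that

$$
(\dot h_t/\sigma_t)^2=\kappa^2\tanh(\ell_t/4)\le\kappa^2\ell_t/4\le\kappa^2/w.
$$

Summation by parts, Eq. (3) and the Cauchy–Schwarz inequality give

$$
\begin{aligned}
\sum_t\mu_th_t&=\lambda_1h_0+\sum_t\lambda_t\dot h_t\\
&\le\lambda_1h_0+\frac\kappa2\sqrt{2I\ell}+\frac{C\kappa I}{\sqrt w}\le\frac{\kappa c\ell}4+Ch_0.
\end{aligned}\tag{13}
$$

This is the step at which all details of the drive, other than $I$, drop out.

For the second sum, we have $\dot h_t=\kappa^2\sigma_t^2/(2h_{t-1})+O(h_{t-1}^{-3})$ and $\sigma_t^2/h_{t-1}^2=\kappa^{-2}\ell_t+O(h_{t-1}^{-4})$. Up to $O(h_{t-1}^{-4})$, its $t$th term is therefore

$$
\frac{\ell_t}{8\kappa^2}\int\Big(\kappa^2z+\frac{\rho'}\rho\Big)^2\rho\,dz=\frac{\ell_t}2\int\Big(\psi'+\frac y2\psi\Big)^2dy.
$$

The third sum is at most $C\kappa^{-3}w^{-1/2}\le C$. Since $\kappa\bar z=\int y\psi^2dy$, we obtain

$$
\Delta\le\ell\,\mathcal F_c[\psi]+C_\epsilon\kappa\sqrt{1+I}\le\big(1+\epsilon+C_\epsilon\ell^{-1/2}\big)\,\ell\,\Psi(c). \tag{14}
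$$

The last step uses $\sqrt{1+I}\le(1+c)\sqrt\ell$ and $\kappa(1+c)\le C_\epsilon\Psi(c)$.

Optimizing over $\epsilon$ gives our first result. *There is a bounded function $\eta(\ell)$, depending only on $\delta$ and tending to zero as $\ell\to\infty$, such that every drive satisfies*

$$
\boxed{\,-C\le-\ln S(n)-I\le[1+\eta(\ell)]\Big[\ell\,\theta\big(\sqrt{8I/\ell}\big)-I\Big].\,} \tag{15}
$$

Note that $\ell\to\infty$ whenever $n\to\infty$ with $I=o(n)$. Two consequences are

$$
\begin{aligned}
\Delta&\le C\big(\ell+I^{1/3}\ell^{2/3}\big)&&\text{always},\\
\Delta&\le\big[2^{-2/3}\zeta+o(1)\big]\,I^{1/3}\ln^{2/3}(n/I)&&\text{if }\ln n\ll I\ll n.
\end{aligned}\tag{16}
$$

Thus $S(n)$ stays above some negative power of $n$ if and only if $I=O(\ln n)$. If $I\sim\frac18b^2\ln n$, all limit points of $-\ln S/\ln n$ lie between $b^2/8$ and $\theta(b)$. If $I\gg\ln n$, then $-\ln S\sim I$.

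***The most lethal drive.*** We next show that the upper bound in Eq. (15) is attained. Put $\sigma^2=f(1-f)$ and consider

$$
\ln\frac{p_t}{1-p_t}=\ln\frac f{1-f}-\frac b{2\sigma\sqrt{t+b^2}}. \tag{17}
$$

We treat two cases: (i) $b>0$ is fixed; (ii) $b\to\infty$ with $b^2=o(n)$. In both, the standing assumption holds with a $\delta$ that depends only on $f$.

Conditions (2) are satisfied by $q_t=f$. With $L=\ln(n/b^2)\to\infty$, Eq. (3) gives $I=\frac18b^2[L+O(1)]$. Hence $\ell\sim L$ and $c\sim b$. It remains to prove that $\Delta\ge[1-o(1)]L\Psi(b)$.

To handle the two cases together, define

$$
(\kappa,\gamma,\Lambda,\mathcal L)=
\begin{cases}
\big(1,\ b/4,\ \Psi(b),\ \tfrac12\partial_z^2-\tfrac12z\partial_z\big)&\text{in case (i)},\\[2pt]
\big((4/b)^{1/3},\ 1,\ \alpha,\ \tfrac12\partial_z^2\big)&\text{in case (ii)}.
\end{cases}
$$

Let $h_t=\kappa\sigma\sqrt{t+b^2}$ and $s_t=\sigma^2/h_t^2$. Then $\kappa^{-2}\Lambda\sim\Psi(b)$ and $\sum_ts_t\sim\kappa^{-2}L$. For $t<n$ we also have $\mu_th_t=\gamma s_t[1+O(s_t)]$.

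Let $g_0$ be the positive Dirichlet ground state of $-\mathcal L+\gamma z$ on $z>-\epsilon$. In the two cases it is, respectively,

$$
e^{z^2/4}D_{2\theta(b-\epsilon)}(z+b)\qquad\text{and}\qquad \mathrm{Ai}\big(2^{1/3}(z+\epsilon)-\zeta\big).
$$

It decays at least exponentially, as do its derivatives. Its eigenvalue $\Lambda_\epsilon$ tends to $\Lambda$ as $\epsilon\to0$.

Set $g=g_0+g_1$ with a small constant $g_1>0$. For sufficiently large $z_1$,

$$
\mathcal Lg-\gamma\min(z,z_1)\,g\le-(\Lambda_\epsilon-\epsilon)\,g\qquad(z\ge0). \tag{18}
$$

Indeed, for $z\le z_1$ the left side is $-\Lambda_\epsilon g+(\Lambda_\epsilon-\gamma z)g_1$. The last term is positive only on a fixed compact interval, where it is below $\epsilon g_0$ if $g_1$ is small. For $z>z_1$ it suffices that $\mathcal Lg$ is bounded and $g\ge g_1$.

Put $X_t=Y_t+a$, and condition on $X_t=zh_t>0$. Under $Q$, the increment $X_{t+1}/h_{t+1}-z$ has mean $-\frac12\kappa^2zs_t[1+O(s_t)]$. Its second moment is $s_t+O((1+z)^2s_t^2)$, and its third absolute moment is $O((1+z)^3s_t^{3/2})$. Taylor's formula and the decay of the derivatives of $g$ give

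$$
E_Q\big[g(X_{t+1}/h_{t+1})\mid X_t\big]=g(z)+s_t[\mathcal Lg(z)+o(1)],
$$

uniformly in $z$. The error tends to zero as $t\to\infty$ in case (i), and uniformly in $t$ as $b\to\infty$ in case (ii). Combining this with Eq. (18), we find

$$
e^{-\mu_tX_t}E_Q\big[g(X_{t+1}/h_{t+1})\mid X_t\big]\le e^{-(\Lambda_\epsilon-2\epsilon)s_t}g(X_t/h_t) \tag{19}
$$

for large $n$ and $t_0\le t<n$, where $t_0$ is a constant.

By Eq. (4),

$$
e^{-\Delta}\le C\,E_Q\prod_te^{-\mu_tX_t}\mathbf 1_{\{X_t>0\}}.
$$

The function $g$ lies between two positive constants on $[-\epsilon,\infty)$, so iterating Eq. (19) yields

$$
\Delta\ge(\Lambda_\epsilon-2\epsilon)\sum_{t_0\le t<n}s_t-C_\epsilon.
$$

Letting $n\to\infty$ and then $\epsilon\to0$ proves the claim.

We conclude that *the drive (17) attains the upper bound in Eq. (15), up to a factor $1+o(1)$.* By the choice of $b$ this covers every cost from a positive multiple of $\ln n$ up to $o(n)$. At a given cost, no drive is asymptotically more lethal than a drift that fades as $t^{-1/2}$.

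***The correction for a given drive.*** For a particular drive, $\Delta$ may be much smaller than the worst case. We show that it is governed by how the decrease of the tilt is spread in time. Define

$$
G=\max\sum_{j=1}^k\ln\Big[1+(\lambda_{t_j}-\lambda_{t_{j+1}})\sqrt{t_j-t_{j-1}}\Big], \tag{20}
$$

where the maximum is over all $k$ and all integers $0=t_0<t_1<\dots<t_{k+1}=n+1$.

We begin with a lower bound on $\Delta$. Let $V$ count the right steps among $\tau\ge1$ given steps of the law $Q$. For real $y$ and $0<m\le\lambda_1$,

$$
E_Q\,e^{-m|y+V|}\le(1+m\sqrt\tau)^{-1/C}. \tag{21}
$$

To see this, recall that every atom of $V$ is at most $C/\sqrt\tau$ [17]. Summing a geometric series bounds the left side by $C/(m\sqrt\tau)$. Also, $|y+V|\ge\sqrt\tau/C$ with probability at least $1/C$. For large $\tau$ this follows from the bound on atoms, and for bounded $\tau$ from the outcomes $V=0$ and $V=\tau$. The left side is therefore also at most $1-C^{-1}\min(1,m\sqrt\tau)$. The two estimates imply Eq. (21).

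Take a maximizing partition, and put $m_j=\lambda_{t_j}-\lambda_{t_{j+1}}$. When $m_j>0$, convexity gives

$$
\exp\Big(-\sum_{t_j\le t<t_{j+1}}\mu_t|Y_t|\Big)\le\sum_{t_j\le t<t_{j+1}}\frac{\mu_t}{m_j}e^{-m_j|Y_t|}.
$$

Given the path up to time $t_{j-1}$, this factor has mean at most $(1+m_j\sqrt{t_j-t_{j-1}})^{-1/C}$. Keep in Eq. (5) only the even $j$ or only the odd $j$, whichever carry at least half of $G$. Successive conditioning then yields $\Delta\ge G/C-C$.

For the upper bound we use a stopping rule of the type familiar from estimates for Schrödinger operators [18]. Starting from $t_0=0$, let $t_j$ be the first time $t\le n$ at which

$$
\sqrt{t-t_{j-1}}\sum_{t_{j-1}<s\le t}\mu_s\ge1.
$$

Suppose this produces $k$ times. Set $t_{k+1}=n+1$ and $\tau_j=t_j-t_{j-1}$. Let $y_0=y_{k+1}=1$, and let $y_j=\min(\tau_j,\tau_{j+1},\mu_{t_j}^{-2})$ for $1\le j\le k$. On $[t_{j-1},t_j]$ choose

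$$
h_t^2=h_*^2+\min\{y_{j-1}+t-t_{j-1},\ y_j+t_j-t\}.
$$

The definitions agree at the endpoints, because $y_{j-1},y_j\le\tau_j$.

The interior of block $j$, if nonempty, carries $\mu$-mass below $(\tau_j-1)^{-1/2}$, and there $h_t\le h_*+\sqrt{2\tau_j}$. At the endpoints, $\mu_{t_j}\sqrt{y_j}\le1$. Hence $\sum_t\mu_th_t\le C(k+1)$.

The sum of $h_t^{-2}$ over block $j$ is at most $4+\ln[\tau_j^2/(y_{j-1}y_j)]$. Equation (10) thus gives

$$
\Delta\le C\Big\{k+\ln n+\sum_{j=1}^k\Big[\ln_+\frac{\tau_j}{\tau_{j+1}}+\ln_+\big(\mu_{t_j}\sqrt{\tau_j}\big)\Big]\Big\},
$$

where $\ln_+x=\max(\ln x,0)$.

Inserting the times $t_j$ in Eq. (20) shows that the terms containing $\mu_{t_j}$ sum to at most $G$. For $k\ge2$, insert instead the times $t_1+1,\dots,t_{k-1}+1$. The stopping rule and the inequality $1+x\ge2\sqrt x$ give

$$
G\ge\sum_{j=1}^{k-1}\ln\Big(1+\sqrt{\tau_j/\tau_{j+1}}\Big)\ge(k-1)\ln2-\tfrac14\ln n.
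$$

So $k$ and $\sum_{j\le k}\ln_+(\tau_j/\tau_{j+1})$ are both $O(G+\ln n)$. For $k\le1$ this is immediate.

We have reached our second result. *Every drive satisfies*

$$
\boxed{\,G/C-C\le-\ln S(n)-I\le C(G+\ln n).\,} \tag{22}
$$

The logarithm cannot be dropped, as the constant drive $p_t=f$ shows. The proofs of Eqs. (15) and (22) are unchanged if $ft$ is replaced by a floor $f_1+\dots+f_t$ with arbitrary $f_t\in[\delta,1-\delta]$. For two-valued steps and a free endpoint, this removes the smoothness and concavity assumed in Ref. [13].

As an illustration, let $\mathcal C\subset[0,1]$ be the Cantor set made of two copies of itself scaled by $2^{-1/d}$, where $0<d\le1$. Let $\mu_t$ be $n^{-s}$ times the natural measure of $((t-1)/n,t/n]$, where $0\le s<\frac12$. Define $p_t$ by Eq. (2) with $q_t=f$. Then $I\asymp n^{1-2s}$.

Choose the generation $i$ with $2^i\asymp I^{d/(2d+1)}$. Its intervals have duration $\tau=n2^{-i/d}$ and $\mu$-mass of order $\tau^{-1/2}$, so their left endpoints give $G\ge2^i/C$. Conversely, apply Eq. (10) with

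$$
h_t^2=h_*^2+\min\{t,\ \tau+\mathrm{dist}(t,n\mathcal C)\}.
$$

Its two sums are $O(n^{-s}\sqrt\tau)$ and $O(\ln n+\sum_{j\le i}2^j)$, and both are $O(2^i)$. Hence $\Delta\asymp I^{d/(2d+1)}$. Every correction exponent in $(0,\frac13]$ therefore occurs. The case $d=1$, $s=0$ shows that the order in Eq. (15) is optimal also when $I\asymp n$.

***A biased walker.*** We return to the probabilities $p_\pm=\frac12-\varepsilon\pm A$ of Ref. [5], with $A>0$, but allow them to occur in *any* order. Let $U_t$ count the bad steps (those with $p_-$) up to time $t$. Let $\pi_t$ be the slope on $[t-1,t]$ of the least concave majorant of $U$ on $[0,n]$. Define

$$
F(\pi)=\min\big\{\pi K(q_-\|p_-)+(1-\pi)K(q_+\|p_+):\ \pi q_-+(1-\pi)q_+\ge f\big\}. \tag{23}
$$

The minimizers $q_+>q_-$ share a common tilt $\lambda(\pi)\ge0$. It is the smallest tilt that meets the constraint, and it is nondecreasing and Lipschitz in $\pi$.

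Use the tilt $\lambda(\pi_t)$ at time $t$. On a linear piece of the majorant with slope $\pi$ that starts at time $s$,

$$
\begin{aligned}
M_t-M_s-f(t-s)={}&(q_+-q_-)\big[\pi(t-s)-(U_t-U_s)\big]\\
&+\big[\pi q_-+(1-\pi)q_+-f\big](t-s).
\end{aligned}
$$

Both terms are nonnegative. If $\lambda(\pi)>0$, both vanish at the end of the piece. Conditions (2) therefore hold, and $I=\sum_tF(\pi_t)$ exactly.

To bound $\Delta$, put $\mathcal E=\sum_t(\pi_t-\frac12)^2$ and use Eq. (10) with $h_t^2=h_*^2+\kappa^2\min(t,n-t)$, where $0<\kappa\le1$. Then $\sum_th_t^{-2}\le C\kappa^{-2}\ln n$. Since $\sum_t\dot h_t=0$,

$$
\sum_t\mu_th_t=\lambda_1h_0+\sum_t\big[\lambda(\pi_t)-\lambda(\tfrac12)\big]\dot h_t\le C+C\kappa\sqrt{\mathcal E\ln n}.
$$

Optimizing over $\kappa$, we find that for every pattern

$$
-\ln S(n)=\sum_{t=1}^nF(\pi_t)+O\big(\ln n+\mathcal E^{1/3}\ln^{2/3}n\big). \tag{24}
$$

For the alternating pattern, $\pi_t=\frac12$ with at most two exceptions. Equation (24) then reduces to $nF(\frac12)+O(\ln n)$, and $F(\frac12)$ is the rate found by Hod.

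***An unbiased walker.*** Now take $R=1$ and $\varepsilon=0$. Put $u_t=\max(2\pi_t-1,0)$. These are the slopes of the least nondecreasing concave majorant of $W_t=2U_t-t$, the excess of bad steps over good ones.

We have $F(\pi)=0$ for $\pi\le\frac12$. For $\pi=(1+u)/2$ with $u>0$, Legendre duality with $T=\tanh(\lambda/2)$ gives

$$
\begin{aligned}
F(\pi)&=\max_{0\le T<1}\Big[\tfrac12\ln(1-T^2)-\pi\ln(1-2AT)-(1-\pi)\ln(1+2AT)\Big]\\
&=\frac{2A^2}{1-4A^2}u^2+O(u^3).
\end{aligned}\tag{25}
$$

The maximum is at some $T>0$, where the bracket increases strictly with $A$. So does the coefficient of $u^2$. By continuity, a fixed increase of $A$ multiplies $F$ by a factor bounded away from 1, uniformly in $0<u\le1$.

If $\sum_tu_t^2\gg\ln n$, Eq. (16) gives $-\ln S\sim\sum_tF(\pi_t)$. *For all such patterns, stronger oscillations reduce the survival probability at long times.* This reverses the conclusion reached for the alternating pattern [5].

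Long memory provides natural examples. Suppose that the pattern is random, and that $n^{-H}W_{\lfloor nx\rfloor}$ converges in law, uniformly on $[0,1]$, to a continuous process $\mathcal W$, where $\frac12<H<1$. Suppose also that $E\max_{t\le n}|W_t|\le Cn^H$. Let $\hat{\mathcal W}$ be the least nondecreasing concave majorant of $\mathcal W$.

Uniform convergence of the paths implies uniform convergence of their majorants. The slopes then converge boundedly and almost everywhere on $[\epsilon,1]$, where the expansion in Eq. (25) applies.

For early times, concavity gives $u_t\le\max_{t\le s\le n}|W_s|/s$. A sum over dyadic ranges of $s$ yields $Eu_t\le Ct^{H-1}$. As $u_t$ is nonincreasing,

$$
E\Big(\sum_{t\le\epsilon n}u_t^2\Big)^{1/2}\le\sum_{2^j\le\epsilon n}2^{j/2}Eu_{2^j}\le C(\epsilon n)^{H-1/2}.
$$

Early times are thus negligible as $\epsilon\to0$, and the integral below is finite. Equation (16) makes $\Delta$ negligible as well. The survival probability in a frozen pattern therefore obeys

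$$
-\frac{\ln S(n)}{n^{2H-1}}\ \longrightarrow\ \frac{2A^2}{1-4A^2}\int_0^1\hat{\mathcal W}'(x)^2dx\qquad\text{in law}. \tag{26}
$$

For example, the signs of fractional Gaussian noise give $\mathcal W=\sqrt{2/\pi}\,B_H$, with $B_H$ a fractional Brownian motion [19]. The bound on the maximum follows by dyadic chaining from stationarity and $EW_n^2\le Cn^{2H}$. Although the mean drift vanishes, the power law is replaced by a stretched exponential with a random coefficient.

***Adaptive agents.*** Hod's account of self-segregation and clustering ranks agents by the rate $F(\frac12)$, and assumes that good and bad rounds alternate strictly. Within his random-walk description, that assumption can be removed.

If $U_t/t\to\frac12$, then $\sum_t|\pi_t-\frac12|=o(n)$, and Eq. (24) gives $-\ln S=nF(\frac12)+o(n)$. The ranking by exponential rates is therefore the same for every asymptotically balanced pattern. For other patterns, the rate is replaced by $n^{-1}\sum_tF(\pi_t)$.

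In summary, we have estimated the survival probability of a walker with arbitrary time-dependent jumping probabilities. At a given entropy cost $I=o(n)$, its logarithm obeys the optimal bound (15), which is attained by a drift decaying as $t^{-1/2}$. For each individual drive, Eq. (22) fixes the correction to the entropy cost up to a constant factor and a logarithm. For the two-valued drive used to model competing agents, the cost is an explicit function of the concave majorant of the pattern.

---

[1] S. Redner, *A Guide to First-Passage Processes* (Cambridge University Press, 2001).

[2] A. J. Bray, S. N. Majumdar, and G. Schehr, Adv. Phys. **62**, 225 (2013).

[3] N. F. Johnson, P. M. Hui, R. Jonson, and T. S. Lo, Phys. Rev. Lett. **82**, 3360 (1999).

[4] S. Hod and E. Nakar, Phys. Rev. Lett. **88**, 238702 (2002).

[5] S. Hod, Phys. Rev. Lett. **90**, 128701 (2003); cond-mat/0212055.

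[6] E. Nakar and S. Hod, cond-mat/0403209.

[7] D. Denisov, A. Sakhanenko, and V. Wachtel, Ann. Probab. **46**, 3313 (2018); arXiv:1611.00493.

[8] B. Mallein and P. Miłoś, arXiv:1507.08578.

[9] L. Breiman, in *Proceedings of the Fifth Berkeley Symposium on Mathematical Statistics and Probability*, Vol. II, Part 2, p. 9 (1967).

[10] K. Uchiyama, Z. Wahrsch. Verw. Gebiete **54**, 75 (1980).

[11] D. Denisov, A. Sakhanenko, S. Terveer, and V. Wachtel, arXiv:2501.04554.

[12] B. Mallein, Stochastic Process. Appl. **125**, 3958 (2015); arXiv:1307.4496.

[13] S. Ott and Y. Velenik, arXiv:2511.09280.

[14] F. Aurzada and S. Dereich, arXiv:1008.0485.

[15] E. Hashorva, Y. Mishura, and G. Shevchenko, arXiv:1903.06091.

[16] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 1 (1975).

[17] J.-B. Baillon, R. Cominetti, and J. Vaisman, arXiv:0806.2350. Every atom of a sum of independent Bernoulli variables is at most an absolute constant divided by the standard deviation of the sum.

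[18] C. Fefferman, Bull. Amer. Math. Soc. **9**, 129 (1983).

[19] M. S. Taqqu, Z. Wahrsch. Verw. Gebiete **31**, 287 (1975).
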